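\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,parskip}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}

\title{Projection Bias in Long Tasks:\\ A Short Proof of the Threshold Result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A long task can look worth finishing in the morning and not worth finishing in
the evening. Kaufmann (2021) shows that three reward thresholds determine
whether a projection-biased person ignores such a task, starts and abandons it,
completes it inefficiently, or completes it efficiently. I give a short proof
of this result. The proof tracks one number, the share of days worked at full
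pace minus the share of days not worked at all. One comparison shows that this
number rises with the reward, and the intermediate value theorem does the rest.
I also show that the welfare loss near the middle threshold, previously bounded
from below, is unbounded.
\end{abstract}

{\small\textbf{\textit{JEL ---}} D91, J22}

\section{Introduction}

Many rewards, such as a degree or a promotion, come only after months of work
and only if all of the work gets done. Whether they seem worth the trouble can
depend on the hour at which we ask ourselves. A person with \emph{projection
bias} expects her future tastes to resemble her present ones (Loewenstein,
O'Donoghue, and Rabin (2003)), so she may take up a task every morning and drop
it every afternoon. Kaufmann (2021) determines where these daily reversals
lead. His Proposition~4, on multi-day all-or-nothing tasks, is the central
mathematical result of his paper, and its proof runs through eight lemmas. In
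this paper, I prove all of it from two short lemmas.

I state the model in Section~2 and the result in Section~3. The idea of the
proof is to treat giving up and settling into full work as the negative and
positive values of a single index. Two people who are offered different rewards
need to be compared only until the first of them makes up her mind. Up to that
day the better-paid person works strictly more, and the two effort levels on
that day reveal who has the higher index. This comparison gives both of the
monotonicity claims in the result and the uniqueness of the middle threshold.

In Section~4, I turn to welfare. Kaufmann shows that, as the reward approaches
the middle threshold from below, the person wastes at least the cost of doing
the whole task efficiently. I show that her utility tends to $-\infty$, from
both sides of the threshold and however small her bias is. The proof of the
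threshold result does not use this section.

The closest earlier work is Kaufmann (2021), whose proof is the only one I know
of.\footnote{Numbered references and comparisons are to the arXiv version. Of
the journal version, Kaufmann (2022), I have seen only the abstract.} The model
and the statement are his, and so are several ideas that I reuse and prove
afresh. He shows that idleness and full work are absorbing (his Lemma~2). He
uses the superlinear growth of disutility to rule out work being left at the
deadline (his Lemma~6), and convexity to bound welfare. He also compares efforts
at a first crossing, in order to show that two candidate thresholds coincide.
What I add is the signed index, together with the observation that this last
comparison, applied to an arbitrary pair of rewards and stopped at the right
day, orders the index. His comparison lemmas over the whole horizon (Lemmas~3
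and~4), the two candidate thresholds, and the estimate of the work left upon
quitting (Lemma~8) are then not needed. His two continuity arguments (Lemmas~1
and~5) are each replaced by a formula.

\section{A Model of Multi-Day All-or-Nothing Tasks}

\subsection{The Formal Model}

\paragraph{Environment}
Days are indexed by $x\in[0,1)$. A task requires total effort $E_0>0$ and pays
$B>0$ if it is finished by the deadline $x=1$. Working $e$ hours on a day costs
$D(e)$, where $D(0)=0$, $D'\ge 0$, and $D''>d$ for some $d>0$. I write $e_x$ for
effort on day $x$, $E_x$ for the work that remains, and
\[
  y_x:=\frac{E_x}{1-x}
\]
for the \emph{full pace}, the constant daily effort that would just meet the
deadline. Throughout, $E_0$ is fixed and $B$ varies.

\paragraph{Perceived Disutility}
After $s$ hours of work, a person with bias $\alpha\in(0,1)$ believes that a day
of $e$ hours costs $\tilde D(e|s)=(1-\alpha)D(e)+\alpha D'(s)e$. On day $x$, with
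work $E>0$ remaining, she thus puts the cost of finishing at
\begin{equation}\label{eq:G}
  G(x,s,E):=(1-x)\,\tilde D\Big(\frac{E}{1-x}\Big|s\Big)
  =E\Big[(1-\alpha)A\Big(\frac{E}{1-x}\Big)+\alpha D'(s)\Big],
\end{equation}
where $A(y):=D(y)/y$ is average disutility. The function $A$ is positive,
strictly increasing, and unbounded. Hence \emph{$G$ is strictly increasing in
each of its three arguments}.

\paragraph{Behavior}
Each day she works until she has either done the full pace or come to regard
finishing as too costly. Let
\[
  L_x:=G(x,0,E_x)\qquad\text{and}\qquad H_x:=G(x,y_x,E_x)
\]
be the cost she perceives when rested and after a full day's work. Note that
$L_x<H_x$.

\begin{definition}[Daily Effort]\label{def:effort}
Starting from $E_0$, remaining work follows $\dot E_x=-e_x$, where
\[
  e_x=\begin{cases}
    0 & \text{if } L_x>B,\\
    y_x & \text{if } H_x<B,\\
    \text{the $s\in[0,y_x]$ with } G(x,s,E_x)=B & \text{if } L_x\le B\le H_x.
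  \end{cases}
\]
The task is \emph{completed} if $E_1:=\lim_{x\to1}E_x$ is zero. Total disutility
is $C(B):=\int_0^1D(e_x)\,dx$, and utility is $u(B):=B\cdot\one\{E_1=0\}-C(B)$.
\end{definition}

\begin{definition}[Idle and Efficient Shares]\label{def:tau}
Let $1-\tau_0(B)$ be the first day with $L_x\ge B$, and let $1-\tau_F(B)$ be the
first day with $H_x\le B$. If there is no such day, the corresponding share
$\tau_0(B)$ or $\tau_F(B)$ is zero.
\end{definition}

\subsection{Discussion of the Model}

These are Kaufmann's definitions, with the infima that define his $\tau_0$ and
$\tau_F$ written as first hitting times. His assumption that $D'\to\infty$
follows from $D''>d$. His statement leaves the range $0<\alpha<1$ implicit, but
it is false at both endpoints. If $\alpha=0$, then $L_x=H_x$ and the first day's
decision is final. If $\alpha=1$, then $L_x=D'(0)E_x$ never rises. In either case
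$\tau_0$ takes only the values $0$ and $1$.

\paragraph{Related Literature}
Starting a project and not finishing it also occurs under present bias
(O'Donoghue and Rabin (2008)). Kleinberg and Oren (2014) show that a
present-biased person can incur costs exponentially larger than necessary.
Section~4 finds a comparable conclusion for projection bias, by a different
argument.

\section{Reward Thresholds}

Take Clara, who has $D(e)=e^2/2$ and $\alpha=1/2$, and whose task requires
$E_0=4$. After $s$ hours on the first day she perceives a cost of
$G(0,s,4)=4+2s$. She therefore does nothing if $B\le4$ and does the full four
hours if $B\ge12$. For rewards in between she works part of the day, and two
forces compete. Falling behind raises the pace she needs, which pushes her toward
quitting. Making progress leaves less to do for the same reward, which pushes her
toward full work. At $B=8$ the two forces balance: substituting into
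\eqref{eq:G} shows that $E_x=4\sqrt{1-x}$ and $e_x=y_x/2$, so she works at half
the full pace right up to the deadline. The proposition says that there is always
exactly one such reward, and that it separates failure from success.

\begin{proposition}[Kaufmann (2021), Proposition 4]\label{prop:main}
Let $B_L:=\tilde D(E_0|0)$ and $B_H:=\tilde D(E_0|E_0)$, so that $0<B_L<B_H$.
There is a reward $B_C\in(B_L,B_H)$ with the following properties.
\begin{itemize}
  \item For $B\ge B_H$, we have $\tau_F=1$, and the task is completed
        efficiently, with $e_x=E_0$ on all days.
  \item For $B_C<B<B_H$, we have $0<\tau_F<1$, and the task is completed.
  \item For $B_L<B<B_C$, we have $0<\tau_0<1$, and the task is not completed.
  \item For $B\le B_L$, we have $\tau_0=1$, and no work is done.
\end{itemize}
Both shares are continuous in $B$ on $(0,\infty)$. The share $\tau_0$ is
decreasing, strictly so on $[B_L,B_C]$, and $\tau_F$ is increasing, strictly so on
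$[B_C,B_H]$. Finally, $\lim_{B\uparrow B_C}u(B)$ exists in $[-\infty,0]$ and is at
most $-D(E_0)$.
\end{proposition}

The proof, which is in the appendix, studies the index
\[
  \sigma(B):=\tau_F(B)-\tau_0(B).
\]
At most one of the two shares is positive, so $\sigma$ determines both. Its sign
tells us what the person eventually decides, and $1-|\sigma|$ is the day on which
she decides it. Apart from the final limit, the proposition comes down to one
statement: \emph{$\sigma$ rises continuously and strictly from $-1$ at $B_L$ to
$1$ at $B_H$}. The threshold $B_C$ is its zero.

\section{Welfare}

Return to Clara at $B=8$. Working four hours every day would cost her $8$.
Instead she incurs $D(e_x)=2/(1-x)$ on day $x$, and the integral of this is
infinite. The same happens for every disutility function and every degree of bias
in the model.

\begin{proposition}\label{prop:welfare}
Utility is continuous at every $B\ne B_C$, strictly decreasing on $[B_L,B_C)$,
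and strictly increasing on $(B_C,\infty)$. Moreover, $u(B)\to-\infty$ as
$B\to B_C$ from either side.
\end{proposition}

The first sentence is essentially Kaufmann's Lemma~7, which I include because it
follows quickly from the same comparison. The second sentence is, as far as I
know, new. It shows that a reward barely large enough to induce completion, like
one barely too small, can leave the person arbitrarily worse off than no reward.

\section{Discussion and Conclusion}

The comparison behind Proposition~\ref{prop:main} relies on little: perceived
cost rises with tiredness and with the work that remains, and a person who never
gives up eventually finishes. The bound $D''>d$ is there to make the differential
equation well posed. The unbounded loss in Proposition~\ref{prop:welfare} should
be read with more care. It comes from ever longer days just before the deadline,
which the model allows. With a cap on daily hours the loss would be finite, and I
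have not studied how large it can be in that case.

\appendix
\section{Proofs}

\subsection{Proofs for Section 3}

Besides elementary analysis, I use only the basic theorem on differential
equations (Hartman (1964), Chapters II and V).

\begin{theorem}\label{thm:ode}
Let $f(x,E,B)$ be locally Lipschitz on an open set. Then $\dot E=-f(x,E,B)$ has a
unique maximal solution through each initial point. This solution continues until
it leaves every compact subset of the open set, and it is jointly continuous in
$(x,B)$.
\end{theorem}

Let $\phi$ be the inverse of $D'$, extended by $0$ to the left of $D'(0)$. It is
Lipschitz because $D''>d$. By \eqref{eq:G}, the three cases of
Definition~\ref{def:effort} combine into
\[
  e_x=\min\Big\{y_x,\ \phi\Big(\frac{B/E_x-(1-\alpha)A(y_x)}{\alpha}\Big)\Big\},
\]
which is locally Lipschitz in $(x,E_x,B)$ on $\{x<1,\,E_x>0,\,B>0\}$. Since
$0\le e_x\le y_x$ and $\dot y_x=(y_x-e_x)/(1-x)$, remaining work never rises and
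the full pace never falls. Thus $(1-x)E_0\le E_x\le E_0$. By
Theorem~\ref{thm:ode}, the path exists on all of $[0,1)$ and is unique, and
$e_x$, $L_x$, and $H_x$ are continuous in $(x,B)$.

\begin{lemma}\label{lem:final}
\begin{enumerate}
  \item[(a)] If $L_x\ge B$, then $e_z=0$ for $z\ge x$, and $L_z>B$ for $z>x$.
  \item[(b)] If $H_x\le B$, then $e_z=y_z=y_x$ for $z\ge x$, and $H_z<B$ for $z>x$.
  \item[(c)] The task is completed if and only if $\tau_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Along the path $E_z=E_x$, the cost $L_z=G(z,0,E_x)$ strictly increases in
$z$. So this path obeys Definition~\ref{def:effort} from day $x$ on, and by
uniqueness it is the actual path.

(b) Argue in the same way with the path $E_z=(1-z)y_x$, along which
$H_z=(1-z)\tilde D(y_x|y_x)$ strictly decreases.

(c) If $\tau_0>0$, then $E_1=E_{1-\tau_0}>0$ by (a). Conversely, if $E_1>0$, then
$L_x\ge G(x,0,E_1)\to\infty$ as $x\to1$ by \eqref{eq:G}, so $\tau_0>0$.
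\end{proof}

By (a) and (b), $\tau_0$ and $\tau_F$ are not both positive. Hence
$\tau_F=\max\{\sigma,0\}$ and $\tau_0=\max\{-\sigma,0\}$. Put $T:=1-|\sigma|$.
Before day $T$ we have $L_x<B<H_x$. From day $T$ on, $e_x=0$ if $\sigma<0$, and
$e_x=y_x$ if $\sigma>0$. Now $L_0=B_L$ and $H_0=B_H$, so if $B\in[B_L,B_H]$, then
by continuity $L_x\le B\le H_x$ up to and including day $T$. For such $B$,
\begin{equation}\label{eq:indiff}
  G(x,e_x,E_x)=B\qquad\text{on all days }x\le T.
\end{equation}
(Days are always less than $1$.) In what follows, hats mark the quantities that
belong to a second reward $\hat B$.

\begin{lemma}\label{lem:compare}
Let $B_L\le B<\hat B\le B_H$ and $m:=\min\{T,\hat T\}$. Then $e_x<\hat e_x$ on all
days $x\le m$, and $\sigma<\hat\sigma$.
\end{lemma}

\begin{proof}
If the first claim fails, there is a first day $x\le m$ with $\hat e_x\le e_x$.
Since $\hat e>e$ on all earlier days, $\hat E_x\le E_x$. Then \eqref{eq:indiff}
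gives the contradiction
\[
  \hat B=G(x,\hat e_x,\hat E_x)\le G(x,e_x,E_x)=B.
\]
If $m=1$, both paths complete the task by Lemma~\ref{lem:final}(c). Then $e$ and
$\hat e$ both integrate to $E_0$, which is impossible as $e<\hat e$. So $m<1$, and
since $\hat E_m\le E_m$,
\[
  0\le e_m<\hat e_m\le\hat y_m\le y_m .
\]
Both indices lie in $[-(1-m),\,1-m]$, and at least one of them is an endpoint.
But $e_m<y_m$ rules out $\sigma=1-m$, and $\hat e_m>0$ rules out
$\hat\sigma=-(1-m)$. Therefore $\sigma=-(1-m)<\hat\sigma$ or
$\sigma<1-m=\hat\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:final},
\[
  \sigma(B)=\int_0^1\big(\one\{H_x<B\}-\one\{L_x>B\}\big)\,dx ,
\]
and the equalities $H_x=B$ and $L_x=B$ can hold only at $x=T$. For every other
$x$, the integrand is unchanged by a small enough change in $B$. So $\sigma$ is
continuous, by bounded convergence. It equals $-1$ for $B\le B_L=L_0$, equals $1$
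for $B\ge B_H=H_0$, and strictly increases in between by
Lemma~\ref{lem:compare}. It therefore has a unique zero $B_C\in(B_L,B_H)$. As
$\tau_F$ and $\tau_0$ are the positive and negative parts of $\sigma$, all claims
about them follow, and Lemma~\ref{lem:final} gives the claims about effort and
completion. The task is also completed at $B_C$, where $\tau_0=0$.

It remains to take the limit. If $B_L\le B<\hat B\le B_C$, then
$\sigma<\hat\sigma\le0$, so $T<\hat T$. Thus $e_x<\hat e_x$ up to day $T$, and
$e_x=0$ afterwards. Hence, as $B\uparrow B_C$, each day's effort increases, and by
continuity its limit is $e_x(B_C)$. Monotone convergence and Jensen's inequality
give
\[
  \lim_{B\uparrow B_C}u(B)=-\int_0^1D\big(e_x(B_C)\big)\,dx
  \le-D\Big(\int_0^1e_x(B_C)\,dx\Big)=-D(E_0).\qedhere
\]
\end{proof}

\subsection{Proofs for Section 4}

\begin{proof}[Proof of Proposition~\ref{prop:welfare}]
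\textbf{Continuity.} Near any reward other than $B_C$, the day $T$ stays below
some fixed $z<1$. Effort is constant from day $z$ on, so
$C(B)=\int_0^zD(e_x)\,dx+(1-z)D(e_z)$ is finite and continuous there.

\textbf{Monotonicity.} For $B_L\le B<\hat B<B_C$, we just saw that $e\le\hat e$,
with strict inequality at $x=0$ and hence near it. So $u=-C$ strictly decreases.
For $B_C<B<\hat B\le B_H$, we have $\hat T<T$. Let $\bar y:=\hat y_{\hat T}$. Up to
day $\hat T$ we have $e_x<\hat e_x\le\hat y_x\le\bar y$, and afterwards
$\hat e_x=\bar y$. In both cases
\[
  D(e_x)-D(\hat e_x)\ge D'(\hat e_x)(e_x-\hat e_x)\ge D'(\bar y)(e_x-\hat e_x).
\]
Both paths complete the task, so the right side integrates to zero, and
$C(B)\ge C(\hat B)$. Since $C$ is constant on $[B_H,\infty)$, it follows that
$u=B-C$ strictly increases on $(B_C,\infty)$.

\textbf{Divergence.} By Fatou's lemma, $\liminf_{B\to B_C}C(B)\ge C(B_C)$, so it
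suffices to show that $C(B_C)=\infty$. Suppose not, and consider the path at
$B_C$. It completes the task, so Jensen's inequality gives
\[
  (1-x)D(y_x)\le\int_x^1D(e_z)\,dz\to0\qquad\text{as }x\to1.
\]
Because $T=1$, equation \eqref{eq:indiff} holds on every day, and it now yields
$\alpha D'(e_x)E_x\to B_C$. As $\alpha<1$, we have $D'(e_x)\ge B_C/E_x$ for all $x$
near $1$.

Let $s_k:=\phi(2^kB_C)$, which increases to infinity, and take $k$ large. The days
with $2^{-k-1}<E_x\le2^{-k}$ account for $2^{-k-1}$ units of work. On these days
$e_x\ge s_k$, so each unit costs at least
\[
  A(s_k)\ge\frac{D'(s_{k-1})(s_k-s_{k-1})}{s_k}
  =2^{k-1}B_C\,\frac{s_k-s_{k-1}}{s_k}.
\]
Together these days cost at least $\frac14B_C(s_k-s_{k-1})/s_k$. The sum of these
terms over $k$ diverges, because for every large $j$,
\[
  \sum_{k=j+1}^{n}\frac{s_k-s_{k-1}}{s_k}\ge\frac{s_n-s_j}{s_n}\to1
  \qquad\text{as }n\to\infty .
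\]
This contradicts $C(B_C)<\infty$.
\end{proof}

\section*{References}

Hartman, Philip. 1964. \emph{Ordinary Differential Equations}. New York: Wiley.

Kaufmann, Marc. 2021. ``Projection Bias in Effort Choices.'' arXiv:2104.04327.

Kaufmann, Marc. 2022. ``Projection Bias in Effort Choices.'' \emph{Games and
Economic Behavior} 135: 368--393.

Kleinberg, Jon, and Sigal Oren. 2014. ``Time-Inconsistent Planning: A
Computational Problem in Behavioral Economics.'' arXiv:1405.1254.

Loewenstein, George, Ted O'Donoghue, and Matthew Rabin. 2003. ``Projection Bias
in Predicting Future Utility.'' \emph{The Quarterly Journal of Economics} 118
(4): 1209--1248.

O'Donoghue, Ted, and Matthew Rabin. 2008. ``Procrastination on Long-Term
Projects.'' \emph{Journal of Economic Behavior \& Organization} 66 (2): 161--175.

\end{document}
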